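# Rolling a Die over a Fully Labeled Board Is NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

In a rolling cube puzzle, a die is tipped from cell to cell of a board. It must visit each labeled cell exactly once, showing that cell's label on top. Earlier hardness proofs need cells that are either free (unlabeled and reusable) or blocked. We prove that the puzzle is NP-complete on a rectangular board in which *every* cell is labeled, settling Problem 68 of The Open Problems Project. The result holds for closed tours, for paths from a prescribed corner, and for paths with unrestricted endpoints. Our reductions give bijections between solutions, so all three problems are ASP-complete. In particular, counting solutions is #P-complete, and deciding whether a given solution is unique is coNP-complete.

| Board | Complexity | Reference |
|---|---|---|
| labeled cells may be revisited | P | [BBD+07] |
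| free cells allowed | NP-complete | [BBD+07] |
| blocked cells allowed, no free cells | NP-complete | [DeB12] |
| **fully labeled rectangle, cycle** | **NP- and ASP-complete** | **Theorem 4.2** |
| **fully labeled rectangle, path** | **NP- and ASP-complete** | **Theorem 4.3** |

*Table 1: The complexity of rolling cube puzzles, with our results in bold.*

## 1 Introduction

Rolling cube puzzles became popular through Martin Gardner's *Mathematical Games* columns of the 1960s and 1970s; see [BBD+07] for their history. Their difficulty comes from the fact that the orientation of a die depends on the route it has taken. A die rolled around a loop usually comes back turned.

**The puzzle.** A *fully labeled board* is a $W\times H$ rectangle of cells $(x,y)$, with $1\le x\le W$ and $1\le y\le H$. Each cell is labeled with one of the six distinct faces of a die. A move tips the die over a bottom edge onto a neighboring cell.

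A *path solution* visits every cell exactly once, always with the label of the current cell on top of the die. A *cycle solution* makes one more move, which restores the initial cell and orientation. We identify a solution with the set of grid edges that it uses. Figure 1 gives an example.

```
5 - 4 - 2 - 3 - 5
|               |
1 - 4 - 6 - 3 - 1
```
*Figure 1: A cycle solution. Opposite faces sum to 7. In the bottom-left cell, the die has 1 on top, 3 facing east, and 2 facing north.*

**Previous work.** O'Rourke asked for the complexity of die rolling in 2005 [DO06]. Buchin et al. [BBD+07] proved NP-completeness for boards with *free* cells, which can be visited any number of times in any orientation. They left open both the complexity of fully labeled boards and whether cycle solutions on such boards are unique.

De Biasi [DeB12] proved NP-completeness without free cells, using *blocked* cells that the die cannot enter. He also found a fully labeled board with two cycle solutions, as did Pálvölgyi (see [DeB12]). The complexity of fully labeled rectangles, with the die starting in a corner, is Problem 68 of The Open Problems Project [DMO]. We resolve this problem and its cycle version, as shown in Table 1.

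**Approach.** We reduce from tree-residue vertex breaking, using the method of Demaine and Rudoy [DR18] in which a tour traces the outline of a tree. We fill the board with forced horizontal lines and reconnect them at isolated gadgets, a technique that Abel et al. [ABC+20] use for triangle clues in The Witness.

A fully labeled board presents two obstacles. First, it has no walls, so neighboring parts of the tour may accidentally have compatible labels. Second, the orientations of the die must agree around every cycle of the construction. Section 2 gives the basic facts about rolling. Section 3 removes both obstacles: accidental moves cannot occur in a solution when the gadgets are far apart, and zigzags can correct every mismatch of orientations. Section 4 gives the reductions, and Section 5 lists open problems.

## 2 Orientations and Parity

Fix a reference orientation, and identify the 24 orientations of the die with the rotation group $\Gamma$ of the cube. We compose rotations from left to right. Rolling east takes orientation $s$ to $sa$, and rolling north takes it to $sb$. Here $a$ and $b$ are quarter turns about the north–south and east–west axes, respectively. Rolling west or south applies $a^{-1}$ or $b^{-1}$.

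Define
$$c=b^{-1}ab,\qquad d=aca^{-1}.$$
These are quarter turns about the vertical and east–west axes, so they generate $\Gamma$. Conjugating by a half turn about one coordinate axis reverses the quarter turns about the other two. In particular,
$$b^{-2}ab^{2}=a^{-1},\qquad a^{2}ca^{-2}=c^{-1}. \tag{1}$$

Call a move *legal* if the die shows the correct label both before and after it.

**Observation 2.1.** *The labels of two adjacent cells determine both orientations in any legal move between them.*

*Proof.* In a move from $u$ to $v$, the label of $u$ starts on top, and the label of $v$ starts on the face pointing away from $v$. The positions of two adjacent faces determine the orientation. ∎

Each $s\in\Gamma$ permutes the three coordinate axes. Write $\bar s\in S_3$ for this permutation, and call $s$ *even* if $\bar s$ is even. Quarter turns about different axes give different transpositions.

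The *parity* of a die in orientation $s$ on cell $(x,y)$ is $\operatorname{sgn}(\bar s)\,(-1)^{x+y}$. Rolling preserves parity; this invariant is classical (see [BBD+07]). Let $G_+$ and $G_-$ be the graphs on the cells whose edges are the legal moves of parity $+1$ and $-1$, respectively. Every solution lies entirely in one of them. By Observation 2.1, they share no edge.

**Lemma 2.2.** *The graph $G_+$ does not contain the boundary of any rectangle whose sides all have an odd number of edges. In particular, it contains no unit square.*

*Proof.* Exactly one permutation of a given sign sends a given axis to the vertical. Hence all orientations of parity $+1$ that show the label of a cell $u$ have the same image $\pi(u)\in S_3$. A horizontal edge of $G_+$ multiplies $\pi$ by $\bar a$, and a vertical edge multiplies it by $\bar b$. Going around the rectangle would give $(\bar a\bar b)^2=1$, but $\bar a\bar b$ has order 3. ∎

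## 3 Track Framework

In this section we describe graphs of intended moves, called tracks. We show that labels consistent with a track confine every solution to that track (Section 3.2), and then show how to obtain such labels (Section 3.3).

### 3.1 Tracks

Let $H$ be even. To build a *track* $T$, start with all horizontal edges between adjacent cells of a $W\times H$ board, and insert gadgets of the two types in Figure 2. A gadget at *position* $x$ occupies columns $x$ and $x+1$.

- A **turnaround** on rows $r,r+1$ deletes the two horizontal edges between its four cells and adds the two vertical edges.
- A **switch** on rows $r,\dots,r+4$ deletes the horizontal edges between its columns in rows $r+1,r+2,r+3$ and adds all eight vertical edges. Its ten cells form a cycle, called its *ring*.

```
               --o--o--      --o--o--      --o  o--
                 |  |                        |  |
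               --o  o--      --o  o--      --o  o--
                 |  |          |  |
--o  o--       --o  o--      --o  o--      --o  o--
  |  |           |  |                        |  |
--o  o--       --o  o--      --o  o--      --o  o--
                 |  |          |  |
               --o--o--      --o  o--      --o--o--

turnaround      switch       unbroken       broken
```
*Figure 2: The two gadgets, and the two perfect matchings of a ring.*

We require that the gadget positions, together with $0$ and $W$, are pairwise at least $2H+4$ apart.

In column $W$, we join rows $2j-1$ and $2j$ for every $j$. In a *closed* track, we do the same in column 1. In an *open* track, we instead join rows $2j$ and $2j+1$ in column 1, for $1\le j<H/2$. This leaves two cells of degree 1, the *ends* $(1,1)$ and $(1,H)$.

Edges of $T$ outside the rings are *fixed*. They form disjoint paths and cycles, which we call *strands*. A *setting* of $T$ consists of all fixed edges together with one of the two perfect matchings of each ring. A switch is *unbroken* if its matching contains the top edge of the ring, and *broken* otherwise. In a setting, every cell other than an end has degree 2.

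Suppose that we assign an orientation $\rho(u)$ to every cell $u$. Call a grid edge $uv$ *exact* if rolling from $u$ to $v$ takes $\rho(u)$ to $\rho(v)$. The assignment is a *plan* for $T$ if it has parity $+1$ everywhere and every edge of $T$ is exact.

A plan defines a fully labeled board: label $u$ with the top face of $\rho(u)$. On this board every exact edge belongs to $G_+$, so $T\subseteq G_+$.

### 3.2 Forcing the Track

The graph $G_+$ may have many edges outside $T$. The next lemma shows that no solution uses them.

**Lemma 3.1.** *Consider the board defined by a plan for a track $T$.*

1. *If $T$ is closed, then the cycle solutions are exactly the connected settings of $T$.*
2. *If $T$ is open and both ends have degree 1 in $G_+$, then the path solutions are exactly the connected settings of $T$.*

*Proof.* A connected setting is a Hamiltonian cycle or path of exact edges, so it is a solution.

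Conversely, let $P$ be a solution. Both grid edges at the corner $(W,1)$ belong to $T\subseteq G_+$, so this corner is isolated in $G_-$. Hence $P\subseteq G_+$. In the open case, the ends of $T$ must be the endpoints of $P$. In both cases, every cell that is not an end has degree 2 in $P$.

Say that a cell *goes up* or *goes down* if $P$ contains the corresponding vertical edge at that cell. Call a cell *straight* if $P$ contains both of its horizontal edges. We repeatedly use the following rule and its upside-down version.

> **Rule.** Let $uv$ be a horizontal edge of $T$ that is not incident to an end. Suppose that $uv$ is in the top row, or that the edge directly above it belongs to $T$. If neither $u$ nor $v$ goes down, then $uv\in P$.

Indeed, if $uv\notin P$, then both $u$ and $v$ must go up. This is impossible in the top row, and elsewhere it gives a unit square in $G_+$.

**Between gadgets.** Let $x$ be $0$ or a gadget position, and let $z=x+H+2$. Columns $z-H,\dots,z+H$ meet no gadget and neither side of the board.

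We claim that in row $y$, all cells within distance $H-y$ of column $z$ are straight. The cells of row $y$ within distance $H-y+1$ do not go down, trivially for $y=1$ and by induction otherwise. The Rule supplies all edges between them, proving the claim.

Thus column $z$ consists of straight cells. These *straight columns* separate the gadgets from each other and from the sides, so we can treat each part of the board separately.

**The sides.** Consider the cells from column 1 to the first straight column. We show by induction on $y$ that those in row $y$ have the same edges in $P$ as in $T$.

The cells of row $y$ outside column 1 do not go down, so the Rule supplies all edges between them. The cell $(1,y)$ goes down exactly when it has a downward edge in $T$. There are three cases.

- If $(1,y)$ is an end, it uses its only edge in $G_+$, which leads to $(2,y)$.
- If it is not an end and does not go down, it uses its upward and rightward edges, as in $T$.
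- If it goes down, it also uses its rightward edge. Otherwise both $(1,y)$ and $(2,y)$ would go up, which is impossible in the top row and otherwise gives a unit square in $G_+$.

The right side is symmetric.

**Around a gadget.** Consider a gadget at position $x$ on rows $r,\dots,r'$, and the cells between the two neighboring straight columns. We work upward from the bottom row.

- In rows $y\le r-2$, the Rule makes every cell straight.
- In row $r-1$, if it exists, the Rule supplies every horizontal edge except possibly the one between columns $x$ and $x+1$. So every cell outside these two columns is straight.
- In rows $r\le y<r'$, the cells outside columns $x,x+1$ do not go down, by induction, so the Rule supplies all edges between them. The cell $(x-1,y)$ cannot go up, because $T$ contains the other three sides of the unit square with opposite corners $(x-1,y)$ and $(x,y+1)$. Hence it is straight, and similarly so is $(x+2,y)$.

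Now repeat the argument downward from the top row. Because $r<r'$, the two passes together show that every cell is straight outside the *ladder*
$$L=\{x,x+1\}\times\big(\{r-1,\dots,r'+1\}\cap\{1,\dots,H\}\big).$$

**Inside a ladder.** Every cell of $L$ uses the horizontal edge leading out of $L$, and no vertical edge of $P$ leaves $L$. So the edges of $P$ inside $L$ form a perfect matching $M$. The outward edges are exact, so by Observation 2.1 the die has orientation $\rho(u)$ at every $u\in L$. Therefore every edge of $M$ is exact.

Let $M_0$ be the matching that some setting uses in $L$. The symmetric difference of $M$ and $M_0$ is a disjoint union of cycles of exact edges. Each cycle in $L$ bounds a rectangle that is one edge wide and $k\ge1$ edges high. Exactness gives
$$ab^ka^{-1}b^{-k}=1.$$
None of $b,b^2,b^3$ commutes with $a$, so $k$ is a multiple of 4.

For a turnaround we have $k\le3$, so there is no such cycle and $M=M_0$.

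For a switch we have $k\le6$, so any such cycle has $k=4$. If it used row $r-1$, then its three lowest edges and the bottom edge of the ring would form a unit square in $G_+$. Similarly it cannot use row $r'+1$. So the only possible cycle is the ring, and $M$ is the broken or the unbroken matching together with the fixed edges in $L$.

Hence $P$ is a setting, and it is connected because it is a solution. ∎

### 3.3 Tuning the Orientations

An arbitrary track need not have a plan. We repair it by lengthening its strands.

**Zigzag gadget.** Consider a turnaround at position $x_0$ on rows $r,r+1$, where $r+2\le H$. A *zigzag* replaces it by turnarounds at positions
$$x_0<x_1<\dots<x_{2m},\qquad x_{2m}\equiv x_0\pmod 4,$$
and shifts the rest of the track to the right by $x_{2m}-x_0$. The turnarounds of even index are on rows $r,r+1$, and those of odd index are on rows $r+1,r+2$. See Figure 3.

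```
r+2  ------------+ +------------
                 | |
r+1  ---+ +------+ +------+ +---
        | |               | |
r    ---+ +---------------+ +---
        x0       x1       x2
```
*Figure 3: One block of a zigzag.*

The strand in row $r+2$ absorbs all new cells of rows $r,r+1,r+2$. Every other row gains a straight run whose length is a multiple of 4, which has no net effect on the die. As a graph, the new track is a subdivision of the old one.

**Lemma 3.2.** *For every even $g\in\Gamma$, there is a zigzag of width $O(H)$, obeying the spacing requirement, in which rolling from $(x_0,r+2)$ to $(x_{2m},r+2)$ applies the rotation $g$.*

*Proof.* Consider the block from $x_0$ to $x_2$. Put $p=x_1-x_0-1$ and $q=x_2-x_1-1$, so that the block has width $p+q+2$. Following Figure 3 from $(x_0,r+2)$ to $(x_2,r+2)$ applies
$$
\begin{aligned}
Z(p,q)&=a^{p+1}\,b^{-1}a^{-p}\,b^{-1}a^{p+q+1}\,b\,a^{-q}\,b\,a^{q}\\
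&=a^{p+1}\,(b^{-1}a^{-p}b)\,(b^{-2}a^{p+q+1}b^{2})\,(b^{-1}a^{-q}b)\,a^q\\
&=\big(a^{p+1}c^{-p}a^{-(p+1)}\big)\big(a^{-q}c^{-q}a^{q}\big).
\end{aligned}
$$
This rotation depends only on $p$ and $q$ modulo 4. Using (1), we obtain the following values.

| $(p,q) \bmod 4$ | $(1,0)$ | $(3,0)$ | $(0,1)$ | $(0,3)$ |
|---|---|---|---|---|
| $Z(p,q)$ | $c$ | $c$ | $d$ | $d$ |
| width $\bmod 4$ | 3 | 1 | 3 | 1 |

Because $c$ and $d$ generate the finite group $\Gamma$, we can write $g$ as a product of $m<24$ factors, each equal to $c$ or $d$. Both $c$ and $d$ are odd, so $m$ is even. Use one block for each factor, with widths alternately $3$ and $1$ modulo 4. The total width is then a multiple of 4. In each block, choose $p,q\in\{2H+3,\dots,2H+6\}$ with the required residues. ∎

The calculation remains valid with $b^{-1}$ in place of $b$. So an upside-down zigzag applies any desired even rotation to the strand in row $r-1$.

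Call a strand *tunable* if, for some turnaround at position $x$ on rows $r,r+1$, it contains the edge between columns $x$ and $x+1$ in row $r+2$ or row $r-1$.

**Lemma 3.3.** *Suppose that every strand of a track is tunable or contains an end. By inserting at most one zigzag per strand, we can compute in polynomial time a track that has a plan. The insertions do not change which settings are connected.*

*Proof.* On each ring, give one cell an orientation of parity $+1$ and roll around the ring to orient the others. This is consistent because $ab^4a^{-1}b^{-4}=1$.

Consider a strand between ring cells $u$ and $v$, directed so that it crosses its tuning edge eastward. Let $w_1$ and $w_2$ be the rotations that it applies before and after the left cell of that edge. Define
$$g=\big(\rho(u)w_1\big)^{-1}\big(\rho(v)w_2^{-1}\big).$$
The two orientations in parentheses have parity $+1$ on the same cell, so $g$ is even. Insert the zigzag for $g$. Rolling along the strand now takes $\rho(u)$ to $\rho(u)w_1gw_2=\rho(v)$. For a strand that is a cycle, do the same with $u=v$ any cell on it and $\rho(u)$ any orientation of parity $+1$.

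An insertion does not change the rotation applied by any other strand, and tunable strands remain tunable. So we can treat the strands one at a time, and then extend $\rho$ along each of them by rolling.

A strand containing an end meets at most one ring cell, so it needs no correction. We extend $\rho$ from that ring cell, or from any orientation of parity $+1$ if there is none.

Finally, subdividing fixed edges does not affect the connectivity of a setting. ∎

## 4 Fully Labeled Boards

An NP search problem is *ASP-complete* if every NP search problem reduces to it in polynomial time with a polynomial-time bijection between solutions [YS03]. Our puzzles are NP search problems, because a proposed path or cycle can be checked by rolling the die along it from each of the 24 initial orientations.

### 4.1 Tree-Residue Vertex Breaking

An instance of *tree-residue vertex breaking* (TRVB) is a multigraph in which some vertices are marked breakable. *Breaking* a vertex removes it and gives each incident edge end its own new leaf. A solution is a set of breakable vertices whose breaking leaves a tree.

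**Theorem 4.1** ([DR18]; [MIT24, Section 3]). *TRVB is NP-complete and ASP-complete on planar multigraphs in which every breakable vertex has degree 5 and every unbreakable vertex has degree 4.*

We also use *visibility representations* [RT86, TT86]. Every simple planar graph on $n$ vertices can be drawn in polynomial time on an $O(n)\times O(n)$ integer grid as follows. The vertices are disjoint vertical segments. The edges are horizontal segments with disjoint interiors, each joining the segments of its two endpoints and meeting no other vertex segment.

### 4.2 Cycles

**Theorem 4.2.** *Deciding whether a fully labeled rectangular board has a cycle solution is NP-complete, and finding one is ASP-complete.*

*Proof sketch.* We draw the TRVB instance on a coarse grid and attach all unused grid points to it as dangling trees. The outline of this drawing is a closed track with one switch for each breakable vertex. A setting is connected exactly when the corresponding broken graph is a tree. Lemma 3.3 provides labels, and Lemma 3.1 excludes all other solutions.

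*Proof.* Take an instance from Theorem 4.1. If it is disconnected, it has no solution, and we output a $2\times2$ board with four equal labels. Otherwise, subdivide each edge twice with unbreakable vertices. The result is a connected simple planar graph $K$ with the same solutions. Let $n$ be its number of vertices. Compute a visibility representation of $K$ and scale it by 20.

**Breakable vertices.** Suppose that the segment of a breakable vertex lies in column $i$ and has its top at height $t$. Delete the segment, put $j=t+4$, and regard the two points $(i,j)$ and $(i,j+1)$ as a single breakable vertex, called a *junction*. Draw five *leads* from it:

- one from $(i,j)$ straight down column $i$;
- two from $(i,j)$, one step sideways and then down columns $i\pm1$;
- two from $(i,j+1)$, two steps sideways and then down columns $i\pm2$.

Match the edges arriving from the left, in top-to-bottom order, with the leads in left-to-right order. Match the edges arriving from the right, in top-to-bottom order, with the leads in right-to-left order. End each lead at the height of its edge, and lengthen or shorten the edge to meet it.

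An edge passes only the columns of leads that have already ended above it, so no crossings arise. The scaling keeps the leads away from the rest of the drawing.

**Filling the grid.** Take the bounding box of the drawing, and add one row above it and one below. Number its columns $1,\dots,w$ and its rows $1,\dots,h$. The drawing is connected, so it meets every column.

Turn each maximal vertical run of unused points into a path. Attach this path to the point just below it or, if the run starts in row 1, to the point just above it. We make one exception, so that nothing is attached to a junction. For the run just above a junction $(i,j),(i,j+1)$, we instead join $(i,j+2)$ to $(i+1,j+2)$, whose own run is attached to a lead.

Call the resulting graph $D$. It covers the whole $w\times h$ grid. Up to contracting edges between unbreakable vertices, it is $K$ with trees attached. Hence breaking a set of junctions turns $D$ into a tree exactly when the corresponding set solves $K$.

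**The track.** Let $H=2h$, and draw the cells of the board as lattice points. Row $j$ of the coarse grid corresponds to *lane* $j$, the strip between board rows $2j-1$ and $2j$. For $i=1,\dots,w$ in turn, list the following gadgets.

1. For each vertical edge of $D$ from $(i,j)$ to $(i,j+1)$ that does not touch a junction, list a turnaround on rows $2j,2j+1$. It joins lanes $j$ and $j+1$.
2. For each junction $(i,j),(i,j+1)$, list a switch on rows $2j-2,\dots,2j+2$.
3. If $i<w$, then for each $j$ such that $D$ lacks the edge from $(i,j)$ to $(i+1,j)$, list a turnaround on rows $2j-1,2j$. It cuts lane $j$.

Place the $N$ listed gadgets in order at positions $2H+4,\ 2(2H+4),\ \dots,\ N(2H+4)$, and let $W=(N+1)(2H+4)$. Let $T$ be the resulting closed track.

**Settings and trees.** Given a setting of $T$, form a union $R$ of unit squares as follows. Start with all lanes. Add the square between the four cells of each turnaround of type 1, and remove the corresponding square for each turnaround of type 3. Include all four squares inside each unbroken ring, and exclude all four squares inside each broken ring. By Figure 2, the setting is exactly the boundary of $R$.

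At a switch, five parts of $R$ reach the ring: lanes $j$ and $j+1$ from the left, the same two lanes from the right, and lane $j-1$ from below. They correspond to the five leads of the junction. An unbroken switch joins all five, and a broken switch locally separates all five. Thus $R$ is a thickening of the plane graph obtained from $D$ by breaking the corresponding junctions.

The boundary of $R$ is a single cycle if and only if $R$ is connected and has no holes, that is, if and only if this graph is a tree. So the connected settings of $T$ are in bijection with the solutions of $K$.

**Every strand is tunable.** Consider an edge of $K$ whose left endpoint was drawn in column $i$. Mark the unit edge of its horizontal segment between columns $i+10$ and $i+11$. By the scaling, $D$ contains neither the horizontal edge directly above the marked edge nor the one directly below it. The two resulting turnarounds of type 3 make the strands on both sides of the marked edge tunable.

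Now consider the setting with no broken switches, which is the outline of $D$. A strand that leaves a ring follows one side of an edge of $K$, detouring around attached trees. It passes the marked edge before it can reach a ring again. A strand that is a cycle traces an entire face of $D$, so it also passes a marked edge. Hence every strand is tunable.

**The board.** Apply Lemma 3.3, and output the board defined by the resulting plan. There are $O(n^2)$ gadgets, so the board has $O(n)$ rows and $O(n^3)$ columns, and it is computed in polynomial time.

By Lemma 3.1, the cycle solutions of this board are exactly the connected settings. They are therefore in bijection with the solutions of the TRVB instance. Both directions of the bijection take polynomial time: a vertex is broken exactly when the cycle uses the bottom edge of its ring. ∎

### 4.3 Paths

The next theorem includes the version posed in [DMO].

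**Theorem 4.3.** *Deciding whether a fully labeled rectangular board has a path solution is NP-complete, and finding one is ASP-complete. This holds when the endpoints are unrestricted, and also when the die must start in the bottom-left corner, with or without a prescribed orientation.*

*Proof.* Take the list of gadgets from the previous proof, where $h\ge3$. At the front of the list, add a turnaround on rows $2j-1,2j$ for every $j\ne2$. Place the gadgets as before, at multiples of $2H+4$, but now form an *open* track.

**Settings.** The right halves of the new turnarounds close the left ends of all lanes except lane 2, just as column 1 did in the closed track. Their left halves and the edges in column 1 form two winding paths. One runs from $(1,1)$ through rows 1 and 2 into row 3. The other runs from row 4 through rows $5,\dots,H$ to $(1,H)$.

So, up to subdivision, each new setting comes from the corresponding old one by deleting the fixed edge from $(1,3)$ to $(1,4)$ and extending its endpoints to the two corners. That edge lay on a cycle, so the new setting is connected exactly when the old one is.

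Each strand either contains an end or is still tunable beside a marked edge. Apply Lemma 3.3 at the marked edges, and output the board defined by the plan. All zigzags lie to the right of the new turnarounds.

**The endpoints are forced.** Let $x$ be the position of the new turnaround on rows 1 and 2. The track contains three sides of the rectangle with opposite corners $(1,1)$ and $(x,2)$. Because $x$ is even, all sides of this rectangle have odd length. By Lemma 2.2, its fourth side, from $(1,1)$ to $(1,2)$, is not in $G_+$. So $(1,1)$ has degree 1 in $G_+$, and the same argument applies to $(1,H)$.

By Lemma 3.1, the path solutions are exactly the connected settings, so they are in bijection with the TRVB solutions. Each of them can be rolled from $(1,1)$ in orientation $\rho(1,1)$. Prescribing that cell or that orientation therefore leaves the set of solutions unchanged. ∎

### 4.4 Uniqueness and Counting

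For an ASP-complete problem, counting solutions is #P-complete. Moreover, for each fixed $k\ge0$, it is NP-complete to decide whether an instance has a solution other than $k$ given ones [YS03]. Taking $k=1$ gives the complexity of the uniqueness question of Buchin et al.

**Corollary 4.4.** *For both cycle solutions and path solutions of fully labeled rectangular boards, counting solutions is #P-complete. Given a board and one solution, it is coNP-complete to decide whether that solution is unique.*

## 5 Open Problems

Our reduction places no restriction on which labels appear, and it produces boards that are much wider than they are tall.

**Open Problem 1.** How few distinct labels suffice for NP-hardness on fully labeled rectangular boards?

**Open Problem 2.** Does the Exponential Time Hypothesis rule out an algorithm with running time $2^{o(n)}$ for fully labeled $n\times n$ boards?
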